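# An elementary proof of Benjamini–Schramm convergence for arithmetic hyperbolic 2- and 3-orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frączyk and Raimbault proved that arithmetic hyperbolic 2- and 3-orbifolds converge to hyperbolic space in the Benjamini–Schramm sense, provided they are distinct congruence orbifolds or are pairwise non-commensurable. We give a short proof from textbook facts about quaternion orders. The non-commensurable case follows from the pigeonhole principle and an inequality for three non-negative numbers with sum 4. The congruence case needs one more estimate, on characters, which we also prove.

## 1. Introduction

Let $\mathbb K=\mathbb R$ or $\mathbb C$, let $G=\mathrm{PGL}_2(\mathbb K)$, and let $X=\mathbb H^2$ or $\mathbb H^3$ accordingly. For a lattice $\Gamma\subset G$ and $R>0$, the relative volume of the $R$-thin part is

$$
\theta_R(\Gamma)=\frac{\operatorname{vol}\big(\Gamma\backslash\{p\in X: d(p,\gamma p)\le R\text{ for some }\gamma\in\Gamma\setminus\{1\}\}\big)}{\operatorname{vol}(\Gamma\backslash X)}.
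$$

**Theorem** (Frączyk–Raimbault [FR, Theorem A]). *Let $(\Gamma_n)$ be a sequence of arithmetic lattices in $G$ which are either*

1. *pairwise non-commensurable, or*
2. *congruence and pairwise distinct.*

*Then $\theta_R(\Gamma_n)\to0$ for every $R>0$. That is, $\Gamma_n\backslash X$ converges to $X$ in the Benjamini–Schramm sense.*

Both hypotheses are meant up to conjugation in $G$, as they must be, since conjugate lattices have isometric quotients. Torsion, cusps and orientation-reversing elements of $\mathrm{PGL}_2(\mathbb R)$ are all allowed. The results of [FR] on genus and Betti numbers are deduced there from this theorem, and we do not repeat those deductions.

### Previous proofs

Abért et al. [ABB+, Theorems 1.11 and 1.12] treated congruence subgroups of a fixed cocompact lattice; see also Finis–Lapid [FL]. Raimbault [R] treated non-uniform lattices. Frączyk [F] treated torsion-free lattices, with a power saving.

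The proof in [FR] combines the adelic trace formula estimates of [F] with a theorem of Osin on invariant random subgroups.

Frączyk, Hurtado and Raimbault [FHR2] have extended the theorem to all semisimple groups. For trace fields of large degree they build on [FHR1], which rests on Breuillard's height gap theorem. For bounded degree they use the trace formula, bounds on orbital integrals and volumes of tori, and the Borel density theorem for invariant random subgroups. For subgroups of a fixed lattice they quote [ABB+].

The shortest route I know from the literature is to combine those results of [ABB+], namely Borel density and the fixed-lattice case, with the strong arithmetic Margulis lemma of Belolipetsky and Hurtado [BH]. That lemma is proved using almost laws in compact groups, escape from subvarieties, and Borel's classification and volume formula for maximal lattices.

### What is new

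The contribution here is the proof, which uses none of the results just listed. It has three steps.

* **Section 3.** If $\theta_R(\Gamma)\ge\delta$, the pigeonhole principle gives two explicit words $a,b$ in $\Gamma$ with controlled traces. This replaces invariant random subgroups and escape from subvarieties. It treats short geodesics, cusps and singular points alike.
* **Section 4.** The identity $(\operatorname{tr}a)^2+(2-\operatorname{tr}ab)+(2-\operatorname{tr}ab^{-1})=4$ bounds the degree of the field. The elements $a-b$ and $a-b^{-1}$ then determine an order normalised by $\Gamma$, up to finitely many choices. This replaces the trace formula, the height gap and the volume formula, and it already proves case 1.
* **Section 5.** A direct character estimate handles congruence subgroups of a fixed lattice. This step reproves, qualitatively, what we need from [ABB+] and [FL].

Like [FR], we do not give a rate of convergence.

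Several ideas are borrowed. Section 3 is a finite form of the recurrence proof of Borel density, which goes back to Furstenberg and Dani. The principle that a few bounded generic elements control the ambient arithmetic group is that of [BH]. Norm estimates on trace parameters are standard in work on two-generator arithmetic groups [GMMR], and the polynomial $s(s-1)$ comes from the Schur–Siegel–Smyth trace problem. Character bounds are also used for congruence subgroups in [F]. In Section 5 we use Frobenius's argument for character degrees, and the smoothing effect of multiplying conjugacy classes, familiar from Ragozin's work on compact Lie groups.

## 2. Definitions and standard facts

Let $k\subset\mathbb K$ be a number field that is dense in $\mathbb K$, with ring of integers $\mathfrak o$. Let $A\subset M_2(\mathbb K)$ be a quaternion algebra over $k$. We require that every embedding $\sigma:k\to\mathbb C$, apart from the inclusion and its complex conjugate, is real and makes $A\otimes_\sigma\mathbb R$ Hamilton's quaternions. Call these embeddings *compact*.

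A superscript $1$ denotes the elements of determinant one, and $\mathrm P$ denotes the image in $G$. A unit Hamilton quaternion has trace in $[-2,2]$, so

$$
\sigma(\operatorname{tr}g)\in[-2,2]\qquad\text{for } g\in A^1 \text{ and } \sigma\text{ compact}. \tag{1}
$$

Let $\mathcal O$ be an $\mathfrak o$-order in $A$. A subgroup $\Gamma\subset G$ is an *arithmetic lattice with algebra $A$* if it shares a finite-index subgroup with $\mathrm P\mathcal O^1$. It is *congruence* if it also contains the image of

$$\mathcal O^1(N)=\mathcal O^1\cap(1+N\mathcal O)$$

for some integer $N\ge1$. Neither notion depends on the order, because any order in $A$ contains a nonzero integer multiple of any other. The lattices $\Gamma_U$ of [FR] are congruence in this sense, because the preimage of the open group $U$ in the finite adelic points of $A^1$ is open.

We use the following classical facts; see [MR], mainly Chapters 6–8.

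**(A)** An arithmetic lattice with algebra $A$ is a finitely generated lattice in $G$, and it is contained in $\mathrm PA^\times$.

**(B)** The normaliser $\Lambda(\mathcal O)=\{g\in G:g\mathcal Og^{-1}=\mathcal O\}$ contains $\mathrm P\mathcal O^1$ with finite index.

**(C)** For all but finitely many primes $\mathfrak p$ of $\mathfrak o$, the completion $\mathcal O_{\mathfrak p}$ is isomorphic to $M_2(\mathfrak o_{\mathfrak p})$. The group $\mathcal O^1$ is dense in $\prod_{\mathfrak p}\mathcal O^1_{\mathfrak p}$ (Eichler's strong approximation theorem).

Fact (C) is used only in Section 5.

## 3. A large thin part gives a pair with bounded traces

By a *lift* of an element of $G$ we mean a representing matrix in $\mathrm{GL}_2(\mathbb K)$ of determinant $\pm1$. This section does not use arithmeticity.

**Proposition 1.** *For all $R,\delta>0$ there is $D$ with the following property. If $\Gamma\subset G$ is a lattice with $\theta_R(\Gamma)\ge\delta$, then there are matrices $a,b$, each the square of a lift of an element of $\Gamma$, such that*

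$$
\operatorname{tr}a=\operatorname{tr}b,\qquad 2<|\operatorname{tr}a|,\ |\operatorname{tr}ab|,\ |\operatorname{tr}ab^{-1}|\le D,
$$

*and such that $\operatorname{tr}a\notin\mathbb R$ if $\mathbb K=\mathbb C$.*

*Proof.* Let $\mu$ be the invariant probability measure on $G/\Gamma$. For a Borel set $V\subset G$ put

$$E(V)=\{g\Gamma: g\Gamma g^{-1}\cap V\ne\emptyset\}.$$

Since $E(gVg^{-1})=gE(V)$, conjugating $V$ does not change $\mu(E(V))$. Fix $p_0\in X$ and let $B=\{g\in G:d(p_0,gp_0)\le R\}$, a compact neighbourhood of $1$. Then $\theta_R(\Gamma)=\mu(E(B\setminus\{1\}))$.

*Normalising the short elements.* Choose a symmetric open neighbourhood $W\subset B$ of $1$ that contains no nontrivial subgroup. For $g\in B\setminus\{1\}$, the first positive power of $g$ outside $W$ lies in the compact set $C=(B\cdot B)\setminus W$. Hence $\mu(E(C))\ge\delta$.

Let $V_M\subset G$ be the open set of elements having a lift $h$ with

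$$\|h\|<M,\qquad |h_{21}-1|<\tfrac1{10}. \tag{2}$$

A non-scalar $2\times2$ matrix is conjugate to its companion matrix, whose lower left entry is $1$. So the conjugates of the increasing sets $V_M$ cover $G\setminus\{1\}$. By compactness, $C$ is covered by $r$ conjugates of a single $V=V_M$, where $r$ and $M$ depend only on $R$. Thus $\mu(E(V))\ge\delta/r$.

*Pigeonhole.* Fix an integer $J>2r/\delta$. Let $T\in\mathbb K$ have large modulus, to be chosen in terms of $M$ and $J$ only. If $\mathbb K=\mathbb C$, take $T^4$ purely imaginary. Put

$$g_j=\begin{pmatrix}1&j\\0&1\end{pmatrix}\begin{pmatrix}1&0\\0&T\end{pmatrix},\qquad 1\le j\le J.$$

The measures of the $J$ sets $E(g_jVg_j^{-1})$ add up to more than $2$, so three of these sets have a common point. The conclusion of the proposition is invariant under conjugation of $\Gamma$. We may therefore assume that $\Gamma$ has elements with lifts $x,y,z$, each of the form $g_jhg_j^{-1}$ with some $h$ as in (2), for three different indices $j$.

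*Traces.* With error terms bounded in terms of $M$ and $J$,

$$g_jhg_j^{-1}=Th_{21}Y_j+O(1),\qquad\text{where } Y_j=\begin{pmatrix}j\\1\end{pmatrix}\begin{pmatrix}1&-j\end{pmatrix}.$$

The inverse matrix satisfies the same formula up to sign, since $h^{-1}=\pm(\operatorname{tr}h-h)$. Moreover,

$$\operatorname{tr}(Y_{j_1}\cdots Y_{j_m})=(j_2-j_1)(j_3-j_2)\cdots(j_1-j_m).$$

Consider a word of length $m\le10$ in $x^{\pm1},y^{\pm1},z^{\pm1}$ in which cyclically adjacent letters have different indices. The product above is then a nonzero integer, so the trace of the word has modulus at least $(0.9|T|)^m-O(|T|^{m-1})$. This exceeds $2$ for large $|T|$.

Take $a=(xy)^2$ and $b=zaz^{-1}=(zxyz^{-1})^2$. The estimate applies to each of

$$a=xyxy,\qquad ab=xyxy\,z\,xyxy\,z^{-1},\qquad ab^{-1}=xyxy\,z\,y^{-1}x^{-1}y^{-1}x^{-1}z^{-1}.$$

Let $j,j'$ be the indices of $x,y$, and let $c,c'$ be the corresponding entries $h_{21}$. Then

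$$T^{-4}\operatorname{tr}a=(cc')^2(j-j')^4+O(|T|^{-1}).$$

By (2), $|(cc')^2-1|<1.1^4-1<\frac12$. So the right side has positive real part for large $|T|$. If $\mathbb K=\mathbb C$, this gives $\operatorname{tr}a\notin\mathbb R$.

Now fix such a $T$. The matrices $x,y,z$ and their inverses are then bounded in terms of $R$ and $\delta$, which gives $D$. ∎

## 4. The pair determines an order up to finitely many choices

Put $f(s)=s(s-1)$.

**Lemma 2.** *There is $\kappa\in(0,1)$ such that $|f(u)f(v)f(w)|\le\kappa$ whenever $u,v,w\ge0$ and $u+v+w=4$.*

*Proof.* By compactness it suffices to show that the product has modulus less than $1$. We may assume $u\ge v\ge w>0$. We have $|f|\le\frac14$ on $[0,1]$ and $|f|\le12$ on $[0,4]$. The last two cases below use the AM–GM inequality.

* If $v\le1$, the modulus is at most $12/16$.
* If $w\le1<v$, then $u+v<4$ gives $uv<4$ and $(u-1)(v-1)<1$. The modulus is less than $4\cdot1\cdot\frac14$.
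* If $w>1$, the modulus is at most $(4/3)^3(1/3)^3$. ∎

**Proposition 3.** *Fix $R,\delta>0$. Every arithmetic lattice $\Gamma\subset G$ with $\theta_R(\Gamma)\ge\delta$ normalises an order $\mathcal O_\Gamma$ in its algebra, and these orders fall into finitely many $G$-conjugacy classes.*

*Proof.* Let $k$ and $A$ be the field and algebra of $\Gamma$. Let $\Gamma^1$ be the group of elements of $A^1$ whose image lies in $\Gamma$. Each of them has a power in an order, so its eigenvalues are algebraic integers and its trace lies in $\mathfrak o$.

Let $\mathcal O_\Gamma$ be the $\mathfrak o$-span of $\Gamma^1$. This is a subring of $A$ with all traces in $\mathfrak o$. By (A), it is normalised by $\Gamma$.

Take $a,b$ from Proposition 1. By (A), a lift of an element of $\Gamma$ is a scalar multiple of some $g\in A^\times$, so its square is $\pm g^2/\det g\in A^1$. Hence $a,b\in\Gamma^1$. Define elements of $\mathfrak o$ by

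$$t=\operatorname{tr}a=\operatorname{tr}b,\qquad u=t^2,\qquad v=2-\operatorname{tr}ab,\qquad w=2-\operatorname{tr}ab^{-1}.$$

Since $b+b^{-1}=t$, we have $\operatorname{tr}ab+\operatorname{tr}ab^{-1}=t^2$, that is,

$$u+v+w=4.$$

*The field.* The three traces have modulus greater than $2$, so none of $u,v,w$ is $0$ or $1$. Thus $\Pi=f(u)f(v)f(w)$ is a nonzero algebraic integer, and $|\Pi|$ is bounded in terms of $D$.

For a compact embedding $\sigma$, (1) shows that $\sigma(u),\sigma(v),\sigma(w)\ge0$. Lemma 2 then gives $|\sigma(\Pi)|\le\kappa$. With $e=[\mathbb K:\mathbb R]$ we obtain

$$1\le|N_{k/\mathbb Q}(\Pi)|\le|\Pi|^e\,\kappa^{[k:\mathbb Q]-e}.$$

So $[k:\mathbb Q]$ is bounded in terms of $D$.

The algebraic integers $t,v,w$ now have bounded degree and bounded conjugates, so there are finitely many possibilities for them. No embedding of $k$ other than the inclusion fixes $t$: the compact ones send it into $[-2,2]$, and complex conjugation moves it when $\mathbb K=\mathbb C$. Hence $k=\mathbb Q(t)$, and there are finitely many possibilities for $(k,v,w)$.

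*The order.* Put $\mathbf i=a-b^{-1}$ and $\mathbf j=a-b$. These lie in $\mathcal O_\Gamma$ and satisfy

$$\mathbf i^2=-v,\qquad \mathbf j^2=-w,\qquad \mathbf{ij}=-\mathbf{ji}. \tag{3}$$

Indeed, both have trace zero, so $\mathbf i^2=-\det\mathbf i$ and $\mathbf j^2=-\det\mathbf j$. The first two relations then follow from $\det(g-h)=2-\operatorname{tr}gh^{-1}$, valid in $\mathrm{SL}_2$. For the third, put $a_0=a-t/2$ and $b_0=b-t/2$. Then $\mathbf i=a_0+b_0$, $\mathbf j=a_0-b_0$ and $a_0^2=b_0^2=t^2/4-1$.

Since $vw\ne0$, the elements $1,\mathbf i,\mathbf j,\mathbf{ij}$ form a standard quaternion basis of $A$ over $k$, and of $M_2(\mathbb K)$ over $\mathbb K$. By the Skolem–Noether theorem, the relations (3) determine the pair $(\mathbf i,\mathbf j)$ up to conjugation by $G$. So $(k,v,w)$ determines

$$L=\mathfrak o+\mathfrak o\,\mathbf i+\mathfrak o\,\mathbf j+\mathfrak o\,\mathbf{ij}$$

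up to conjugation.

Suppose $c_0+c_1\mathbf i+c_2\mathbf j+c_3\mathbf{ij}\in\mathcal O_\Gamma$. Multiplying by each basis element and taking traces shows that $2c_0$, $2vc_1$, $2wc_2$ and $2vwc_3$ lie in $\mathfrak o$. Therefore

$$L\subset\mathcal O_\Gamma\subset(2vw)^{-1}L.$$

So $\mathcal O_\Gamma$ is an order. As $(2vw)^{-1}L/L$ is finite, each $L$ allows only finitely many $\mathcal O_\Gamma$. ∎

## 5. Congruence subgroups of a fixed lattice

Fix an order $\mathcal O\subset A$, put $\Lambda=\Lambda(\mathcal O)$, and fix $\gamma\in\Lambda\setminus\{1\}$.

**Proposition 4.** *As $\Gamma$ ranges over the congruence subgroups of $\Lambda$, the proportion of points of $\Lambda/\Gamma$ fixed by $\gamma$ tends to $0$ as $[\Lambda:\Gamma]\to\infty$.*

Represent $\gamma$ by a non-scalar element of $A^\times$, also written $\gamma$. It normalises the compact groups $H_{\mathfrak p}=\mathcal O^1_{\mathfrak p}$ and $H=\prod_{\mathfrak p}H_{\mathfrak p}$, which we equip with Haar probability measure. Write $[g,\gamma]=g\gamma g^{-1}\gamma^{-1}$. For a continuous irreducible character $\chi$ of one of these groups, put

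$$\lambda(\chi)=\frac1{\chi(1)}\int\chi([g,\gamma])\,dg.$$

Note that $|\lambda(\chi)|\le1$.

**Lemma 5.** *For every $\varepsilon>0$, only finitely many irreducible characters $\chi$ of $H$ satisfy $|\lambda(\chi)|>\varepsilon$.*

*Proof.* We have $\chi=\bigotimes\chi_{\mathfrak p}$ with almost all factors trivial, and $\lambda(\chi)=\prod\lambda(\chi_{\mathfrak p})$. It therefore suffices to prove two statements.

* **(a)** For each $\mathfrak p$, only finitely many irreducible characters of $H_{\mathfrak p}$ have $|\lambda|>\varepsilon$.
* **(b)** For all but finitely many $\mathfrak p$, every nontrivial irreducible character of $H_{\mathfrak p}$ has $|\lambda|^2\le18/q$, where $q=|\mathfrak o/\mathfrak p|$.

*Proof of (a).* Define $\Phi:H_{\mathfrak p}\times H_{\mathfrak p}\to H_{\mathfrak p}$ by $\Phi(g,h)=xy^{-1}$, where $x=g\gamma g^{-1}$ and $y=h\gamma h^{-1}$. Since $\Phi(g,h)$ is conjugate to $[h^{-1}g,\gamma]$, the number $\lambda(\chi)$ is the mean of $\chi\circ\Phi/\chi(1)$.

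The Lie algebra $\mathfrak g$ of $H_{\mathfrak p}$ is the trace-zero part of $A_{\mathfrak p}$. After translation to the identity, the differential of $\Phi$ is

$$(\xi,\eta)\longmapsto(x^{-1}\xi x-\xi)-(y^{-1}\eta y-\eta),\qquad \xi,\eta\in\mathfrak g.$$

An element of $\mathfrak g$ orthogonal to its image under the trace form commutes with both $x$ and $y$. The centraliser of a non-scalar quaternion is commutative, so $\Phi$ is a submersion wherever $xy\ne yx$.

The condition $xy=yx$ defines a proper subvariety of the connected algebraic group $A^1\times A^1$, so it holds only on a null set. Near every other point, $\Phi$ is a coordinate projection in suitable charts. Hence the image of Haar measure under $\Phi$ has a density $\varphi\in L^1(H_{\mathfrak p})$, and $\lambda(\chi)=\int\varphi\chi/\chi(1)$.

Choose a function $\varphi'$ that factors through a finite quotient of $H_{\mathfrak p}$ and satisfies $\|\varphi-\varphi'\|_1\le\varepsilon$. Unless $\chi$ is one of the finitely many characters of that quotient, $\int\varphi'\chi=0$, and so $|\lambda(\chi)|\le\varepsilon$.

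*Proof of (b).* After discarding finitely many primes, $q$ is odd, $H_{\mathfrak p}=\mathrm{SL}_2(\mathfrak o_{\mathfrak p})$, and $\gamma$ lies in $\mathrm{GL}_2(\mathfrak o_{\mathfrak p})$ and is non-scalar modulo $\mathfrak p$. Let $\chi$ be a nontrivial irreducible character. Let $n\ge1$ be least such that its representation factors through $Q=\mathrm{SL}_2(\mathfrak o/\mathfrak p^n)$.

We first bound $\chi(1)$ from below. The kernel of reduction of $Q$ modulo $\mathfrak p^{n-1}$ is generated by the conjugates of the matrices $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ with $s\in\mathfrak p^{n-1}$. For $n=1$ this holds because elementary matrices generate $\mathrm{SL}_2(\mathbb F_q)$. For $n>1$ it holds because the kernel is $\mathfrak{sl}_2(\mathbb F_q)$, which is spanned by nilpotent matrices.

So the restriction of $\chi$ to the upper unitriangular group, identified with $\mathfrak o/\mathfrak p^n$, contains an additive character $\psi$ that is nontrivial on $\mathfrak p^{n-1}$. Conjugating by diagonal matrices, it also contains $s\mapsto\psi(c^2s)$ for every unit $c$. Different squares $c^2$ give different characters, since $\psi$ is nontrivial on every nonzero ideal. Thus

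$$\chi(1)\ge\tfrac12(q-1)q^{n-1}\ge q^n/3.$$

Next let $Z$ be the centraliser of $\gamma$ in $Q$. Being non-scalar modulo $\mathfrak p$, the matrix $\gamma$ has a cyclic vector. So, with $\gamma_0$ the trace-zero part of $\gamma$, the elements of $Z$ are the matrices $\alpha+\beta\gamma_0$ with

$$\alpha^2+\beta^2\det\gamma_0=1.$$

This equation has at most $2q$ solutions modulo $\mathfrak p$. Each is nonsingular and so has $q^{n-1}$ lifts modulo $\mathfrak p^n$. Hence $|Z|\le2q^n$.

The nonempty fibres of $g\mapsto[g,\gamma]$ on $Q$ are cosets of $Z$. By Cauchy–Schwarz and $\sum_{g\in Q}|\chi(g)|^2=|Q|$,

$$\chi(1)^2|\lambda(\chi)|^2\le\frac1{|Q|}\sum_{g\in Q}|\chi([g,\gamma])|^2\le|Z|.$$

Therefore $|\lambda(\chi)|^2\le18/q^n\le18/q$. ∎

*Proof of Proposition 4.* Let $\Omega=\Lambda/\Gamma$, and let $F\subset\Omega$ be the fixed set of $\gamma$. The group $\Gamma$ contains some $\mathrm P\mathcal O^1(N)$. This subgroup is normal in $\Lambda$, so it acts trivially on $\Omega$.

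By (C), the action of $\mathcal O^1$ on $\Omega$ extends continuously to $H$. It has at most $\ell=[\Lambda:\mathrm P\mathcal O^1]$ orbits $\Omega_i$. By density, for every $g\in H$ the element $[g,\gamma]\in H$ acts as the commutator of the permutations $g$ and $\gamma$. In particular it fixes $F\cap gF$ pointwise.

Let $\pi$ be the permutation character of $H$ on $\Omega$. Using Cauchy–Schwarz in the last step,

$$\int_H\pi([g,\gamma])\,dg\ \ge\int_H|F\cap gF|\,dg=\sum_i\frac{|F\cap\Omega_i|^2}{|\Omega_i|}\ \ge\ \frac{|F|^2}{|\Omega|}.$$

Write $\pi=\sum m_\chi\chi$. Then $\sum m_\chi\chi(1)=|\Omega|$, and $m_\chi\le\ell\chi(1)$ by Frobenius reciprocity. For every $\varepsilon>0$ we get

$$\left(\frac{|F|}{|\Omega|}\right)^2\le\frac1{|\Omega|}\sum_\chi m_\chi\chi(1)|\lambda(\chi)|\le\varepsilon+\frac{\ell}{|\Omega|}\sum_{|\lambda(\chi)|>\varepsilon}\chi(1)^2.$$

The last sum is finite by Lemma 5, and it does not depend on $\Gamma$. Let $|\Omega|\to\infty$ and then $\varepsilon\to0$. ∎

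## 6. Proof of the theorem

Suppose the conclusion fails. After passing to a subsequence, there are $R,\delta>0$ with $\theta_R(\Gamma_n)\ge\delta$ for all $n$. By Proposition 3, after passing to a further subsequence and conjugating each $\Gamma_n$, all the orders $\mathcal O_{\Gamma_n}$ equal a single order $\mathcal O$. By (B), all the $\Gamma_n$ are then finite-index subgroups of the lattice $\Lambda=\Lambda(\mathcal O)$. In case 1 this is already a contradiction.

In case 2, the $\Gamma_n$ are distinct congruence subgroups of $\Lambda$. A finitely generated group has only finitely many subgroups of each index, so $[\Lambda:\Gamma_n]\to\infty$. Let $\phi_n(\gamma)$ be the proportion of $\Lambda/\Gamma_n$ fixed by $\gamma$. By Proposition 4, $\phi_n(\gamma)\to0$ for each $\gamma\ne1$.

For $p\in X$, the set

$$S(p)=\{\gamma\in\Lambda\setminus\{1\}:d(p,\gamma p)\le R\}$$

is finite. For $g\in\Lambda$, the point $g^{-1}p$ projects to the $R$-thin part of $\Gamma_n\backslash X$ exactly when some element of $S(p)$ fixes the coset $g\Gamma_n$.

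Let $\mathcal F\subset X$ be a fundamental domain for $\Lambda$. Its translates $g^{-1}\mathcal F$, one for each coset $g\Gamma_n$, form a fundamental domain for $\Gamma_n$. Hence

$$\theta_R(\Gamma_n)\le\frac1{\operatorname{vol}\mathcal F}\int_{\mathcal F}\min\Big(1,\sum_{\gamma\in S(p)}\phi_n(\gamma)\Big)\,dp.$$

The integrand is at most $1$ and tends to $0$ pointwise, and $\mathcal F$ has finite volume. By dominated convergence $\theta_R(\Gamma_n)\to0$, a contradiction. ∎

## References

[ABB+] M. Abért, N. Bergeron, I. Biringer, T. Gelander, N. Nikolov, J. Raimbault, I. Samet, *On the growth of $L^2$-invariants for sequences of lattices in Lie groups*, Ann. of Math. 185 (2017), 711–790.

[BH] M. Belolipetsky, S. Hurtado, *A strong height gap theorem for $\mathrm{PGL}_2$*, arXiv:2507.22266.

[F] M. Frączyk, *Strong limit multiplicity for arithmetic hyperbolic surfaces and 3-manifolds*, Invent. Math. 224 (2021), 917–985.

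[FHR1] M. Frączyk, S. Hurtado, J. Raimbault, *Topological complexity of arithmetic locally symmetric spaces*, arXiv preprint (2022).

[FHR2] M. Frączyk, S. Hurtado, J. Raimbault, *Benjamini–Schramm convergence of arithmetic locally symmetric spaces*, arXiv:2602.01784.

[FL] T. Finis, E. Lapid, *An approximation principle for congruence subgroups*, J. Eur. Math. Soc. 20 (2018).

[FR] M. Frączyk, J. Raimbault, *Betti numbers of Shimura curves and arithmetic three-orbifolds*, Algebra Number Theory 13 (2019).

[GMMR] F. W. Gehring, C. Maclachlan, G. J. Martin, A. W. Reid, *Arithmeticity, discreteness and volume*, Trans. Amer. Math. Soc. 349 (1997).

[MR] C. Maclachlan, A. W. Reid, *The Arithmetic of Hyperbolic 3-Manifolds*, Graduate Texts in Mathematics 219, Springer, 2003.

[R] J. Raimbault, *On the convergence of arithmetic orbifolds*, Ann. Inst. Fourier 67 (2017), 2547–2596.
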